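# A short proof of global existence and modified scattering for the modified Whitham equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Wang and Xin proved global existence and modified scattering for small localized solutions of the modified Whitham equation. We give a short, self-contained proof of a slightly stronger statement. The weighted estimates follow from one exact identity, and the asymptotic equation follows from one pointwise cancellation. The proof uses no Littlewood–Paley decomposition, no case analysis of frequency interactions and no multilinear multiplier theorem.

## 1. Introduction

Let $D=-i\partial_x$ and $\Lambda(\xi)=\xi\sqrt{\tanh\xi/\xi}$. The modified Whitham equation for a real function $u$ is
$$u_t-i\Lambda(D)u=(u^3)_x,\qquad u(0)=u_0. \tag{1.1}$$
We write $\hat f(\xi)=\frac1{2\pi}\int e^{-ix\xi}f\,dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and set
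$$f=e^{-it\Lambda(D)}u,\qquad \|f\|_Z=\|(1+|\xi|^{30})\hat f\|_\infty,$$
$$H(\xi,t)=-\frac{6\pi\xi}{|\Lambda''(\xi)|}\int_0^t\frac{|\hat f(\xi,s)|^2}{s}\,\varphi_{>1}(|\xi|s^{1/3})\,ds .$$
Here $\varphi_{>1}$ is a smooth cutoff that vanishes near $0$ and equals $1$ on $[3,\infty)$. Any larger constant could replace $3$.

**Theorem.** *Fix an integer $N\ge300$. There are $\bar\epsilon,C>0$ such that if*
$$\|u_0\|_{H^N}+\|xu_0\|_{H^1}\le\epsilon\le\bar\epsilon,$$
*then (1.1) has a unique solution $u\in C(\mathbb R;H^N)$, and for $t\ge0$*
$$\|u\|_{H^N}+\|\partial_x(xf)\|_2\lesssim\epsilon\langle t\rangle^{C\epsilon^2},\qquad \|xf\|_2\lesssim\epsilon\langle t\rangle^{1/6},\qquad\|f\|_Z\lesssim\epsilon. \tag{1.2}$$
*Moreover, there is $w_\infty\in L^\infty$ such that for all $t\ge0$ and $\xi\neq0$*
$$(1+|\xi|^{30})\,\big|e^{iH(\xi,t)}\hat f(\xi,t)-w_\infty(\xi)\big|\lesssim\epsilon\,\big(1+t\min(|\xi|,1)^3\big)^{-1/60}. \tag{1.3}$$

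### Previous results

Cui, Wang and Xin [1, Theorem 1.1] proved this with $N=10^7$ and with growth rates $t^{10^{-5}}$ and $t^{5\cdot10^{-4}}$ for the first two norms in (1.2). In place of (1.3), they obtained the bound $\epsilon t^{-\kappa(\alpha)}$ for $t\ge2$ and $|\xi|\ge t^{-1/3+\alpha}$, where $0<\alpha\le10^{-3}$. The theorem above contains theirs, with $\kappa=\alpha/20$.

To my knowledge, [1] is the only previous proof. It is a space-time resonance analysis in which the nonlinearity is split according to the sizes and signs of all the frequencies. This is done once for the $Z$ norm and again for the weighted norms.

Analogous theorems were known for equations with a scaling symmetry, including mKdV [3, 4, 5] and modified fractional KdV [10]. Ifrim and Tataru [8] treat general dispersion relations with nonvanishing second derivative and phase-invariant nonlinearities with bounded symbol. Equation (1.1) satisfies none of these three hypotheses.

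### What is new

The main contribution is the proof, which rests on two observations.

1. **One global correction gives both weighted bounds.** The resonance function of $\xi\Lambda'$ is a smooth multiple of that of $\Lambda$ on all of $\mathbb R^3$, despite the inflection point of $\Lambda$ (Lemma 4). This yields a substitute for the scaling vector field that obeys the exact identity (4.2). Every error term in that identity is bounded by Hölder's inequality.

2. **One translation removes the nonresonant terms.** Near the ray that carries frequency $\zeta$, the solution is nearly a monochromatic wave $2\operatorname{Re}w$. Its cube is a multiple of the wave plus a third harmonic. The third harmonic changes sign under translation by $\pi/(3\zeta)$ (Lemma 3).

Several ideas are borrowed. For mKdV our corrected field reduces to the one used by Hayashi and Naumkin [5]. Multilinear corrections of a vector field in the absence of scaling appear in [8] and [6]. Testing by wave packets is due to Ifrim and Tataru [7], and was applied to mKdV by Harrop-Griffiths [4]. The importance of product bounds that are stable under translation was observed in [1].

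The proof also applies to the nonlinearity $-(u^3)_x$, after changing the signs of $H$ and of the terms $3u^2\partial_x$ and $tQ_c$ below.

## 2. Preliminaries

### Classical tools

Besides the local theory recalled below, we use three textbook facts. For the first two see [11, Chapter VIII].

* **Van der Corput's lemma.** If $\psi'$ is monotone and $|\psi'|\ge\mu>0$ on an interval $I$, then $|\int_Ie^{i\psi}|\lesssim1/\mu$.
* **Stationary phase.** Let $\Psi$ range over a bounded set of real functions in $C^\infty[\frac12,2]$ with $\Psi(1)=\Psi'(1)=0$, $\Psi''(1)=-1$ and $-\Psi''\gtrsim1$. Then $\int_{1/2}^2e^{i\tau\Psi}=\sqrt{2\pi/\tau}\,e^{-i\pi/4}+O(1/\tau)$ for $\tau>0$.
* **The Gagliardo–Nirenberg–Moser inequality.** On a unit interval $I$, if $j_1+\dots+j_k\le n$, then $\|\prod_{i=1}^k\partial^{j_i}g\|_{L^2(I)}\lesssim\|g\|_{L^\infty(I)}^{k-1}\|g\|_{H^n(I)}$.

### The symbol

The function $\Lambda$ is smooth and odd, with $\Lambda=\xi-\xi^3/6+O(\xi^5)$ at $0$. At $+\infty$, the difference $\Lambda-\sqrt\xi$ and its derivatives decay exponentially. For $\xi>0$,
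$$\Lambda''=\frac{\xi\tanh''\xi}{2\Lambda}-\frac{(\tanh\xi-\xi\tanh'\xi)^2}{4\Lambda^3}<0 .$$
Hence $|\Lambda^{(k)}|\lesssim_k\langle\xi\rangle^{1/2-k}$, and for $\xi>0$ and $k\ge2$,
$$-\Lambda''(\xi)\simeq\xi\langle\xi\rangle^{-5/2},\qquad \xi^{k-2}|\Lambda^{(k)}(\xi)|\lesssim_k|\Lambda''(\xi)|. \tag{2.1}$$

### Local theory

By the standard energy method [2, 9], (1.1) has a unique maximal solution $u\in C_tH^N\cap C^1_tH^{N-1}$. It continues as long as its $H^N$ norm stays bounded. For small $\epsilon$ it exists on $[0,1]$, with $\|u\|_{H^N}\lesssim\epsilon$ there. By the symmetry $(x,t)\mapsto(-x,-t)$ we need only consider $t\geq0$.

Put
$$P=\partial_t-i\Lambda(D),\qquad \mathcal L=P-3u^2\partial_x,\qquad L=x+t\Lambda'(D).$$
Then $\mathcal Lu=0$, $[P,L]=0$ and $Lu=e^{it\Lambda(D)}(xf)$. Let $\|w\|$ denote either $\|w\|_2$ or $\|w\|_{H^1}=\|w\|_2+\|w_x\|_2$. Integration by parts gives
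$$\|w(t_2)\|\le\|w(t_1)\|+\int_{t_1}^{t_2}\big(9\|uu_x\|_\infty\|w\|+\|\mathcal Lw\|\big)\,dt. \tag{2.2}$$
By the usual Friedrichs mollification, this holds whenever $w$ is continuous in time in the chosen norm.

We check that the weight persists. Let $x_n=n\sin(x/n)$. The commutator $[\Lambda(D),x_n]$ consists of difference quotients of $\Lambda$ multiplied by $e^{\pm ix/n}$. Therefore
$$\mathcal L(x_nu)=-i[\Lambda(D),x_n]u-3x_n'u^3\longrightarrow-\Lambda'(D)u-3u^3\quad\text{in }L^1_{\rm loc}H^1 .$$
Also $x_nu_0\to xu_0$ in $H^1$. By (2.2), $x_nu$ is Cauchy in $C_tH^1$ on compact time intervals. So $xu,\,xf\in C_tH^1$, and $\|xf\|_{H^1}\lesssim\epsilon$ on $[0,1]$.

Integrating $\partial_\xi|\hat f|^2$ from $\xi$ to $\pm\infty$ gives
$$|\hat f(\xi)|^2\lesssim\langle\xi\rangle^{-N}\|f\|_{H^N}\|xf\|_2 . \tag{2.3}$$
Thus (1.2) holds on $[0,1]$, and the quantity
$$X(t)=\|f\|_Z+t^{-1/6}\|xf\|_2+t^{-1/100}\big(\|\partial_x(xf)\|_2+\|f\|_{H^N}\big),\qquad t\ge1,$$
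is continuous, with $X(1)\lesssim\epsilon$.

## 3. Estimates at a fixed time

In this section $t\ge1$ is fixed, $X=X(t)$, and the equation is not used. In the proofs we normalize $X=1$. Define
$$R=4t^{1/200},\qquad\lambda(x)=\max\big\{t^{-1/3},\ \min(1,|1+x/t|^{1/2})\big\}.$$
To a frequency $\zeta\in[t^{-1/3},R/2]$ we attach a width $\ell$ and a relative error $\eta$:
$$\ell=(t|\Lambda''(\zeta)|)^{-1/2},\qquad\eta=t^{1/6}\ell^{1/2}.$$
By (2.1),
$$\eta\simeq(t\zeta^3)^{-1/12}\langle\zeta\rangle^{5/8}\lesssim1,\qquad \ell/\zeta\lesssim\ell/|\Lambda''(\zeta)|=\eta^6 . \tag{3.1}$$

**Lemma 1.** *For all $x$,*
$$|u|\lesssim Xt^{-1/2}\lambda^{-1/2},\quad|u_x|\lesssim Xt^{-1/2}\lambda^{1/2},\quad|\partial_x^ku|\lesssim Xt^{-1/2}\lambda\quad(2\le k\le20). \tag{3.2}$$
*If $x=-t\Lambda'(\zeta)$ with $\zeta\in[t^{-1/3},R/2]$, and $\phi(x)=x\zeta+t\Lambda(\zeta)-\pi/4$, then*
$$u(x)=2\operatorname{Re}\big(\sqrt{2\pi}\,\ell\hat f(\zeta)e^{i\phi(x)}\big)+O(X\ell\eta). \tag{3.3}$$

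*Proof.* Fix $x$ and $0\le k\le20$. Put $\psi(\xi)=x\xi+t\Lambda(\xi)$ and $h=(i\xi)^k\hat f$. The frequencies $|\xi|>R$ contribute $O(R^{21-N}t^{1/100})$ to $\partial^k_xu$, so
$$\partial_x^ku(x)=2\operatorname{Re}\int_0^Re^{i\psi}h\,d\xi+O(t^{-1}).$$
The function $m=1-\Lambda'$ increases on $[0,\infty)$, and $m(\xi)\simeq\min(\xi,1)^2$. Define $\xi_*\in[0,R]$ by $m(\xi_*)=\min(|1+x/t|,m(R))$. Then
$$\lambda\simeq t^{-1/3}+\min(\xi_*,1).$$
Set $G(\xi)=\int_\xi^Re^{i\psi}$ for $\xi>\xi_*$, and $G(\xi)=-\int_0^\xi e^{i\psi}$ for $\xi<\xi_*$. By Fubini's theorem,
$$\int_0^Re^{i\psi}h=h(\xi_*)J+\int_0^RGh',\qquad J=\int_0^Re^{i\psi}. \tag{3.4}$$

*A bound for $G$.* On $[0,R]$ the derivative $\psi'=t(1+x/t-m)$ is monotone, and $|\psi'|\ge t|m-m(\xi_*)|$. Integrating (2.1) gives
$$|m(\xi)-m(\xi_*)|\gtrsim\langle\xi\rangle^{-5/2}\min(1,|\xi^2-\xi_*^2|).$$
Van der Corput's lemma therefore yields
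$$|G(\xi)|\lesssim\frac1{t|m(\xi)-m(\xi_*)|}\lesssim\frac{\langle\xi\rangle^{5/2}}t\Big(1+\frac1{|\xi^2-\xi_*^2|}\Big). \tag{3.5}$$
Let $\rho=(t\lambda)^{-1/2}$, so that $t^{-1/2}\le\rho\le t^{-1/3}\le\lambda$.

If $|\xi-\xi_*|\ge\rho$, then $\xi+\xi_*\ge\max(\xi,\xi_*,\rho)\gtrsim\xi+\lambda$.

If $|\xi-\xi_*|<\rho$, then $\xi+\lambda\lesssim\lambda\langle\xi\rangle$. We bound the part of the integral $G$ within distance $\rho$ of $\xi_*$ trivially, and the rest by (3.5). This gives $|G(\xi)|\lesssim\langle\xi\rangle^{5/2}\rho$. The same argument applies to $J$.

Since $\rho=1/(t\lambda\rho)$, in both cases we obtain
$$|G(\xi)|\lesssim\frac{\langle\xi\rangle^4}t\Big(1+\frac1{(\xi+\lambda)(|\xi-\xi_*|+\rho)}\Big),\qquad|J|\lesssim\langle\xi_*\rangle^{5/2}\rho. \tag{3.6}$$

*Proof of (3.2).* Since $\xi_*\lesssim\lambda\langle\xi_*\rangle$, we have $|h(\xi_*)J|\lesssim\lambda^k\rho$. Next,
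$$\Big\|\frac{\langle\xi\rangle^{25}h'}{(\xi+\lambda)^k}\Big\|_{L^2(0,R)}\lesssim\|\hat f'\|_2+R^{24}\|\xi\hat f'\|_2+\lambda^{-1/2}\|f\|_Z\lesssim t^{1/6}.$$
With $j=\min(k,2)$, (3.6) gives
$$\frac{(\xi+\lambda)^k|G|}{\langle\xi\rangle^{25}}\lesssim\frac1t\Big(\frac1{\langle\xi\rangle}+\frac{\langle\xi\rangle^{-3}(\xi+\lambda)^{j-1}}{|\xi-\xi_*|+\rho}\Big)\lesssim\frac1t\Big(\frac1{\langle\xi\rangle}+\frac{\lambda^{j-1}}{|\xi-\xi_*|+\rho}\Big).$$
For $j=2$ we used $\langle\xi\rangle^{-1}(\xi+\lambda)\lesssim\lambda+|\xi-\xi_*|$. By Cauchy–Schwarz,
$$\Big|\int_0^RGh'\Big|\lesssim t^{1/6}\big(t^{-1}+\lambda^j\rho^{3/2}\big)\le t^{-1/2}\lambda+\lambda^j\rho. \tag{3.7}$$
This proves (3.2).

*Proof of (3.3).* Now $k=0$, $\xi_*=\zeta$ and $t^{-1/2}\le\rho\lesssim\ell$. So the middle expression in (3.7) is $O(t^{1/6}\ell^{3/2})=O(\ell\eta)$.

By the first inequality in (3.5), the part of $J$ outside $[\zeta/2,2\zeta]$ is $O(\ell^2/\zeta)$. On that interval write $\psi(\zeta s)=\psi(\zeta)+(\zeta/\ell)^2\Psi(s)$. Then $\Psi''(s)=\Lambda''(\zeta s)/|\Lambda''(\zeta)|$, so stationary phase applies uniformly by (2.1). It gives
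$$J=\sqrt{2\pi}\,\ell e^{i\phi(x)}+O(\ell^2/\zeta).$$
Finally $\ell^2/\zeta\lesssim\ell\eta$ by (3.1). ∎

**Lemma 2 (products).** *Let $Y\ge1$ and $U_k(x)=\partial_x^{a_k}u(x+z_k)$, where $0\le a_k\le20$ and $|z_k|\le Y$. Then:*

* (a) $\|U_1U_2\|_\infty\lesssim X^2Y^{1/2}t^{-1}$ *if $a_1+a_2\ge1$;*
* (b) $\|U_1U_2U_3\|_2\lesssim X^3Y^{1/2}t^{-1}$ *if $a_1+a_2+a_3\ge1$;*
* (c) $\|U_1\cdots U_5\|_2\lesssim X^5Y^{1/2}t^{-2}\log(2t)$ *if $a_1+\dots+a_5\ge2$;*
* (d) $\|u^3\|_2\lesssim X^3t^{-5/6}$.

*Proof.* We have
$$\lambda(x+z)^2\le\lambda(x)^2+|z|/t\le(1+|z|)\lambda(x)^2.$$
So the values $\lambda(x+z_k)$ agree up to factors $O(Y^{1/2})$. Since $\lambda\le1$, (3.2) gives (a). It also shows that a product of three factors carrying at least two derivatives in total is $O(Y^{1/2}t^{-3/2})$ pointwise.

Part (b) follows from (a) and $\|U_k\|_2\lesssim\|f\|_Z\le1$.

On the set $|x+t|\le t$ we have $\int\lambda^{-2}\lesssim t\log(2t)$ and $\int\lambda^{-3}\lesssim t^{4/3}$. Outside it we use $|\partial^k_xu|\lesssim t^{-1/2}$ and the $L^2$ bound. Hence
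$$\|U_k\|_4^4\lesssim t^{-1}\log(2t),\qquad\|u\|_6^6\lesssim t^{-5/3}.$$
The second bound is (d). For (c), put three factors carrying at least two derivatives in $L^\infty$, and the other two in $L^4$. ∎

**Lemma 3 (cancellation of the third harmonic).** *Let $3t^{-1/3}\le\zeta\le t^{1/200}$, and set*
$$A=\sqrt{2\pi}\,\ell\hat f(\zeta),\qquad r=u^3-3|A|^2u,\qquad\delta=\frac\pi{3\zeta},\qquad y=\ell\,(x+t\Lambda'(\zeta)).$$
*Then for all $x$,*
$$|r(x)+r(x+\delta)|\lesssim X^3\ell^3\eta\,\langle y\rangle^3.$$

*Proof.* Let $c_0$ be a small absolute constant. By (3.2), $|u|\lesssim t^{-1/3}=\ell\eta^{-2}$, so $|r|\lesssim\ell^3\eta^{-6}$ everywhere. This proves the claim when $\langle y\rangle\ge c_0\eta^{-6}$.

Otherwise $\ell\langle y\rangle\lesssim c_0\zeta$ by (3.1). The map $\xi\mapsto-t\Lambda'(\xi)$ has derivative $\simeq\ell^{-2}$ on $[\zeta/2,2\zeta]$, and $\delta\lesssim1/\ell$. So if $c_0$ is small, every $x'\in[x,x+\delta]$ has the form $-t\Lambda'(\zeta')$ with
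$$\zeta'\in[\zeta/2,2\zeta],\qquad|\zeta'-\zeta|\lesssim\ell\langle y\rangle.$$
Let $\ell'$ be the width attached to $\zeta'$. Since $\|\hat f'\|_2\lesssim t^{1/6}$, $\ell/\zeta\lesssim\eta$ and $\phi'(x')=\zeta'$,
$$|\hat f(\zeta')-\hat f(\zeta)|+|\ell'/\ell-1|+|\phi(x+\delta)-\phi(x)-\pi/3|\lesssim\eta\langle y\rangle .$$
With $w=Ae^{i\phi(x)}$, formula (3.3) therefore gives
$$u(x)=2\operatorname{Re}w+O(\ell\eta\langle y\rangle),\qquad u(x+\delta)=2\operatorname{Re}(e^{i\pi/3}w)+O(\ell\eta\langle y\rangle).$$
Now $|w|=|A|\lesssim\ell$ and
$$(2\operatorname{Re}w)^3-3|w|^2(2\operatorname{Re}w)=2\operatorname{Re}(w^3).$$
So, up to errors $O(\ell^3\eta\langle y\rangle^3)$, we have $r(x)=2\operatorname{Re}(w^3)$ and $r(x+\delta)=-2\operatorname{Re}(w^3)$. ∎

## 4. Energy estimates

Write $\vec\xi=(\xi_1,\xi_2,\xi_3)$. For a smooth odd function $a$, define
$$\Omega_a(\vec\xi)=a(\xi_1+\xi_2+\xi_3)-a(\xi_1)-a(\xi_2)-a(\xi_3).$$
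Let $b(\xi)=\xi\Lambda'(\xi)$.

**Lemma 4 (division).** *There is a smooth symmetric function $c$ on $\mathbb R^3$ with*
$$\Omega_b=c\,\Omega_\Lambda,\qquad c(0)=3,\qquad|\partial^\alpha c|\lesssim_\alpha\langle\vec\xi\rangle^{5(|\alpha|+1)/2}.$$

*Proof.* Put $p=\frac12(\xi_2+\xi_3,\ \xi_1+\xi_3,\ \xi_1+\xi_2)$. Integrating three times and using that $a$ is odd, we find
$$\Omega_a=4p_1p_2p_3\,\mu_a,\qquad\text{where }\ \mu_a=\frac18\int_{[-1,1]^3}a'''(\theta\cdot p)\,d\theta .$$
Let $p\ne0$ and let $\theta$ be uniformly distributed on the cube. The density of $\theta\cdot p$ is a convolution of centered uniform densities. It is therefore even, nonincreasing on $(0,\infty)$, and supported in $[-S,S]$, where $S=\sum|p_j|$. By the layer-cake formula, it is an average of the uniform densities on the intervals $[-s,s]$ with $0<s\le S$.

By (2.1), the mean of $-\Lambda'''$ over $[-s,s]$ is $-\Lambda''(s)/s\gtrsim\langle S\rangle^{-5/2}$. Hence
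$$-\mu_\Lambda\gtrsim\langle\vec\xi\rangle^{-5/2}\quad\text{on }\mathbb R^3 .$$
Set $c=\mu_b/\mu_\Lambda$. The functions $\mu_b$ and $\mu_\Lambda$ are symmetric and are bounded together with all their derivatives. The quotient rule gives the bounds on $\partial^\alpha c$. Finally, $c(0)=b'''(0)/\Lambda'''(0)=3$. ∎

### The corrected vector field

For a symbol $q$ let
$$Q_q(g_1,g_2,g_3)=\int e^{ix(\xi_1+\xi_2+\xi_3)}q(\vec\xi)\,\hat g_1(\xi_1)\hat g_2(\xi_2)\hat g_3(\xi_3)\,d\vec\xi,$$
and abbreviate $Q_q=Q_q(u,u,u)$. With $\tilde c=c-3$, define
$$v=Lu+tQ_c=Lu+3tu^3+tQ_{\tilde c}. \tag{4.1}$$
Then $v\in C_tH^1$. From (1.1) and $[P,L]=0$,
$$\mathcal L(Lu)=L(u^3)_x-3u^2(Lu)_x=-3u^3+itQ_{\Omega_b},$$
$$\mathcal L(tQ_c)=Q_c-itQ_{c\Omega_\Lambda}+3t\big[Q_c((u^3)_x,u,u)-u^2\partial_xQ_c\big].$$
When we add these, the two terms with the factor $it$ cancel by Lemma 4. The bracket vanishes if $c$ is replaced by a constant. Therefore
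$$\boxed{\ \mathcal Lv=Q_{\tilde c}+3t\big[Q_{\tilde c}((u^3)_x,u,u)-u^2\partial_xQ_{\tilde c}\big].\ } \tag{4.2}$$

Since $\tilde c(0)=0$, the form $Q_{\tilde c}$ contains a derivative. To make this precise, write
$$\tilde c=\prod_{k=1}^3(1+\xi_k^2)^8\sum_{j=1}^3i\xi_jq_j,\qquad q_j=-i\prod_{k=1}^3(1+\xi_k^2)^{-8}\int_0^1(\partial_jc)(s\vec\xi)\,ds.$$
For $|\alpha|\le3$, Lemma 4 gives $|\partial^\alpha q_j|\lesssim\langle\vec\xi\rangle^{25/2-16}$, so $q_j\in H^3(\mathbb R^3)$. By Plancherel and Cauchy–Schwarz,
$$q_j(\vec\xi)=\int_{\mathbb R^3} K_j(z)e^{iz\cdot\vec\xi}\,dz\qquad\text{with}\qquad\int\langle z\rangle^{1/2}|K_j(z)|\,dz<\infty.$$
Thus, with $B=(1-\partial_x^2)^8$,
$$Q_{\tilde c}(g_1,g_2,g_3)(x)=\sum_{j=1}^3\int K_j(z)\,\partial_{z_j}\prod_{k=1}^3(Bg_k)(x+z_k)\,dz.$$

It follows that $Q_{\tilde c}$ and its $x$-derivative are finite sums of integrals, against the $K_j$, of the products in Lemma 2(b) with $Y=\langle z\rangle$. The same holds for the bracket in (4.2) and its $x$-derivative, with the products in Lemma 2(c). No factor carries more than $19$ derivatives. Hence, for $t\ge1$,
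$$\|Q_{\tilde c}\|_{H^1}\lesssim X^3t^{-1},\qquad\|\mathcal Lv\|_{H^1}\lesssim\big(X^3+X^5\log(2t)\big)\,t^{-1}. \tag{4.3}$$

### The top-order derivative

The function $\mathcal L\partial_x^Nu=\partial_x^{N+1}(u^3)-3u^2\partial_x^{N+1}u$ is a linear combination of terms $\partial_x^iu\,\partial_x^ju_x\,\partial_x^ku_x$ with $i+j+k=N-1$. On each unit interval $I$, the Gagliardo–Nirenberg–Moser inequality for $g=u_x$ gives
$$\|\mathcal L\partial_x^Nu\|_{L^2(I)}\lesssim\big(\|u\|_{L^\infty(I)}+\|u_x\|_{L^\infty(I)}\big)\|u_x\|_{L^\infty(I)}\|u\|_{H^N(I)}.$$
Apply Lemma 2(a), square, and sum over the intervals $I=[n,n+1]$. The result is
$$\|\mathcal L\partial_x^Nu\|_2\lesssim X^2t^{-1}\|u\|_{H^N}. \tag{4.4}$$

### The bootstrap assumption

Let $M\ge1$, and assume that
$$X(t)\le M\epsilon\quad\text{for }1\le t\le T_1. \tag{4.5}$$
We take $\beta=M^3\epsilon^2$ sufficiently small. Implicit constants below are independent of $M$, $\epsilon$ and $T_1$. Note that $X^2\le\beta$, $X^3\le\beta\epsilon$ and $X^5\le\beta^2\epsilon$.

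Let $E=\|u\|_2+\|\partial_x^Nu\|_2+\|v\|_{H^1}$. By the local theory and (4.3), $E(1)\lesssim\epsilon$. From (2.2), Lemma 2(a), (4.3) and (4.4),
$$E(t)\le E(1)+C_1\beta\int_1^t\big(E(s)+\epsilon+\epsilon\beta\log(2s)\big)\frac{ds}s .$$
Gronwall's inequality gives
$$E(t)\lesssim\epsilon\,(1+\beta\log(2t))^2\,t^{C_1\beta}\lesssim\epsilon t^{C_2\beta}.$$
We may assume $C_2\beta\le1/100$.

Now $Lu=v-3tu^3-tQ_{\tilde c}$. By (4.3) and Lemma 2(b), $\|tQ_{\tilde c}\|_{H^1}+\|t(u^3)_x\|_2\lesssim\epsilon$. By Lemma 2(d), $\|tu^3\|_2\lesssim\epsilon t^{1/6}$. Therefore, on $[1,T_1]$,
$$\|u\|_{H^N}+\|\partial_x(xf)\|_2\lesssim\epsilon t^{C_2\beta},\qquad\|xf\|_2\lesssim\epsilon t^{1/6}. \tag{4.6}$$

## 5. The asymptotic equation

We continue to assume (4.5). Since $\hat f(-\xi)=\overline{\hat f(\xi)}$ and $H$ is odd in $\xi$, it suffices to consider a frequency $\zeta>0$. Put
$$g(t)=e^{iH(\zeta,t)}\hat f(\zeta,t),\qquad T_\zeta=\max(1,27\zeta^{-3}).$$

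**Lemma 5.** *If $T_\zeta\le T\le t\le T_1$, then*
$$\langle\zeta\rangle^{30}|g(t)-g(T)|\lesssim\epsilon\,\big(T\min(\zeta,1)^3\big)^{-1/60}.$$

*Proof.* By summing a geometric series, we may assume $t\le2T$.

If $\zeta>T^{1/500}$, then (2.3) and (4.6) give, at both times,
$$\langle\zeta\rangle^{30}|g|\lesssim\epsilon\,\zeta^{-120}T^{1/10}\le\epsilon T^{-1/10}.$$
So assume $\zeta\le T^{1/500}$. Then Lemma 3 applies at all the times considered, and we use its notation.

Let $\ell_T\simeq\ell$ be the width at time $T$, and set
$$\chi(\xi)=\ell_T^{-1}\chi_0\big((\xi-\zeta)/\ell_T\big),\qquad\gamma(t)=\int\hat f(\xi,t)\chi(\xi)\,d\xi.$$
Here $\chi_0\in C_c^\infty$ is a fixed function with integral $1$. Since $\ell_T\lesssim\zeta$, we can choose its support so small that $|\xi-\zeta|\le\zeta/2$ on the support of $\chi$. By (4.6),
$$|\gamma(t)-\hat f(\zeta,t)|\lesssim\ell^{1/2}\|xf\|_2\lesssim\epsilon\eta. \tag{5.1}$$

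Equation (1.1) reads
$$\partial_t\hat f=3i|A|^2\xi\hat f+i\xi e^{-it\Lambda}\hat r.$$
The Fourier transform of $r+r(\cdot+\delta)$ is $(1+e^{i\delta\xi})\hat r$. On the support of $\chi$ we have $\delta\xi\in[\pi/6,\pi/2]$, so $|1+e^{i\delta\xi}|\ge1$ there. Hence
$$\gamma'=3i|A|^2\zeta\gamma+O(X^3\ell^3)+\int\big(r(x)+r(x+\delta)\big)\Theta(x)\,dx, \tag{5.2}$$
where
$$\Theta(x)=\frac1{2\pi}\int e^{-i(x\xi+t\Lambda(\xi))}\frac{i\xi\,\chi(\xi)}{1+e^{i\delta\xi}}\,d\xi .$$
Substitute $\xi=\zeta+\ell s$. Up to a term independent of $s$, the phase becomes
$$ys+t\big[\Lambda(\zeta+\ell s)-\Lambda(\zeta)-\ell s\Lambda'(\zeta)\big].$$
By (2.1) and $\ell\lesssim\zeta$, each $s$-derivative of the second term is uniformly bounded on the support of the integrand. The amplitude is $\zeta$ times a uniformly smooth function supported in $|s|\lesssim1$. Five integrations by parts against $e^{-iys}$ give $|\Theta|\lesssim\zeta\langle y\rangle^{-5}$.

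By Lemma 3 and $dx=dy/\ell$, the integral in (5.2) is $O(X^3\zeta\ell^2\eta)$. This bound also absorbs the term $O(X^3\ell^3)$, by (3.1). Moreover, since $\zeta t^{1/3}\ge3$,
$$3|A|^2\zeta=\frac{6\pi\zeta\,|\hat f(\zeta,t)|^2}{t|\Lambda''(\zeta)|}=-\partial_tH(\zeta,t).$$
As $\zeta\ell^2\simeq t^{-1}\langle\zeta\rangle^{5/2}$ and $X^3\le\epsilon$, we obtain
$$|(e^{iH}\gamma)'|\lesssim\epsilon\, t^{-1}\langle\zeta\rangle^{5/2}\eta.$$
Integrating from $T$ to $t$ and using (5.1) and (3.1),
$$\langle\zeta\rangle^{30}|g(t)-g(T)|\lesssim\epsilon\langle\zeta\rangle^{65/2}\eta\lesssim\epsilon\langle\zeta\rangle^{33}\big(T\min(\zeta,1)^3\big)^{-1/12}.$$
For $\zeta\le1$ this proves the claim, since $T\zeta^3\ge1$. For $1\le\zeta\le T^{1/500}$, use $\frac{33}{500}-\frac1{12}<-\frac1{60}$. ∎

## 6. Proof of the theorem

**The $Z$ norm.** Assume (4.5). We claim that $\langle\zeta\rangle^{30}|\hat f(\zeta,t)|\lesssim\epsilon$ for all $\zeta>0$ and $0\le t\le T_1$.

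For $t\le1$ this is part of the local theory. If $1<t\le T_\zeta$, then $\zeta\le3t^{-1/3}$. The equation conserves $\hat f(0,t)$, so (4.6) gives
$$|\hat f(\zeta,t)|\lesssim|\hat u_0(0)|+\zeta^{1/2}\|xf\|_2\lesssim\epsilon .$$
For $t>T_\zeta$, apply Lemma 5 with $T=T_\zeta$ and use $|g|=|\hat f|$. This proves the claim.

**Global existence.** Together with (4.6), the claim shows that (4.5) implies $X\le C_3\epsilon$ on $[1,T_1]$, with $C_3$ independent of $M$ and $T_1$. Enlarge $C_3\ge1$ so that the local theory also gives $X(1)\le C_3\epsilon$. Take $M=2C_3$, and then take $\bar\epsilon$ so small that $\beta$ is as small as required in Section 4.

By continuity, $X\le C_3\epsilon$ throughout the lifespan. The $H^N$ norm is then bounded on bounded time intervals, so the solution is global. The bounds (1.2) hold with $C=C_2M^3$.

**Modified scattering.** Lemma 5 now holds for every $T_1$. So $g(t)$ converges to a limit $w_\infty(\zeta)$, with $\langle\zeta\rangle^{30}|w_\infty(\zeta)|\lesssim\epsilon$. Set $w_\infty(-\zeta)=\overline{w_\infty(\zeta)}$.

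Letting the later time in Lemma 5 tend to infinity gives (1.3) for $t\ge T_\zeta$. For $t\le T_\zeta$ we have $t\min(\zeta,1)^3\le27$, so (1.3) follows from the bounds on $\|f\|_Z$ and $w_\infty$. ∎

## References

1. H. Cui, Y. Wang, Z. Xin, *Global well-posedness of the Cauchy problem for the modified Whitham equations*, arXiv preprint, May 2025.
2. M. Ehrnström, L. Pei, *Classical well-posedness in dispersive equations with nonlinearities of mild regularity, and a composition theorem in Besov spaces*, J. Evol. Equ. 18 (2018); arXiv:1709.04713.
3. P. Germain, F. Pusateri, F. Rousset, *Asymptotic stability of solitons for mKdV*, Adv. Math. 299 (2016); arXiv:1503.09143.
4. B. Harrop-Griffiths, *Long time behavior of solutions to the mKdV*, Comm. Partial Differential Equations 41 (2016); arXiv:1407.1406.
5. N. Hayashi, P. Naumkin, *Large time behavior of solutions for the modified Korteweg–de Vries equation*, Int. Math. Res. Not. (1999).
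6. M. Ifrim, J.-C. Saut, *The lifespan of small data solutions for Intermediate Long Wave equation (ILW)*, arXiv:2305.05102.
7. M. Ifrim, D. Tataru, *Global bounds for the cubic nonlinear Schrödinger equation (NLS) in one space dimension*, Nonlinearity 28 (2015), 2661–2675.
8. M. Ifrim, D. Tataru, *Testing by wave packets and modified scattering in nonlinear dispersive pde's*, arXiv:2204.13285.
9. T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448, Springer, 1975.
10. J.-C. Saut, Y. Wang, *Long time behavior of the fractional Korteweg–de Vries equation with cubic nonlinearity*, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:2003.05910.
11. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
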